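\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{intheorem}{Theorem}
\renewcommand{\theintheorem}{\Alph{intheorem}}
\newtheorem{incorollary}[intheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\LogCH}{LogCH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\LogDR}{LogDR}
\DeclareMathOperator{\Pix}{P}
\DeclareMathOperator{\LogP}{LogP}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mpt}{\mathbb M^{\mathsf{st}}}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\ul}[1]{{\underline{#1}}}
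\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title[The logarithmic Pixton class]{Pixton's class as a partial logarithmic cohomological field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Holmes and Spelier proved that the logarithmic double ramification cycle is a partial logarithmic cohomological field theory. We extend their theorem from degree $g$ to all degrees, and to all twists: the whole of Pixton's class lifts to such a theory, whose top-degree part is the logarithmic double ramification cycle. The lift is explicit, needs no stability condition, and is defined for every line bundle of degree zero on a log curve.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix an integer $k$, and let $\ul a=(a_1,\dots,a_n)$ be integers with sum $k(2g-2+n)$. The double ramification cycle $\DR_g(\ul a)\in\CH^g(\Mbar_{g,n})$ is a virtual class for the locus where
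\[
L_{\ul a}=\omega_{\log}^{\otimes -k}\Big(\sum_i a_ip_i\Big)
\]
is trivial. By \cite{JPPZ,BHPSS} it is the last term of \emph{Pixton's class}
\[
\Pix_g(\ul a)=1+\Pix^1_g(\ul a)+\dots+\Pix^g_g(\ul a),
\]
an explicit sum over graphs whose terms of degree greater than $g$ vanish \cite{CJ,BHPSS}. Both $\DR$ and the whole class $\Pix$ factor under the separating gluing maps, so both are \emph{partial cohomological field theories} (partial CohFTs). For $k=0$, Buryak and Rossi connect these two theories to the noncommutative KdV hierarchy \cite{BR1,BR2}.

The cycle $\DR_g(\ul a)$ is the pushforward of a finer class $\LogDR_g(\ul a)$ in the log Chow ring \cite{Hol,HPS}. Holmes and Spelier \cite{HS} constructed stacks $\Mpt_{g,n}\to\Mbar_{g,n}$ of log pointed curves, between which the gluing maps are logarithmic, and used them to define log CohFTs. They proved that for $k=0$ the classes $\LogDR_g(\ul a)$ form a partial log CohFT with unit \cite[Theorem B]{HS}. This lifts the top term of Pixton's theory. The aim of this paper is to lift all of it.

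\subsection{The log Pixton class and gluing maps}
Write $\rho_*$ for the pushforward from the log Chow ring to the Chow ring. Classes indexed by $\ul a$ are declared to be zero when $\sum_ia_i\ne k(2g-2+n)$.

\begin{intheorem}\label{thmA}
Over any field and for any $k\in\Z$, there are explicit classes $\LogP_g(\ul a)=\sum_d\LogP^d_g(\ul a)\in\LogCH^*(\Mbar_{g,n})$ with the following properties.
\begin{enumerate}
\item Their pullbacks to the stacks $\Mpt_{g,n}$ form a partial log CohFT with unit.
\item $\LogP^g_g(\ul a)=\LogDR_g(\ul a)$, and $\LogP^d_g(\ul a)=0$ for $d>g$.
\item $\rho_*\LogP^d_g(\ul a)=\Pix^d_g(\ul a)$ for every $d$.
\end{enumerate}
\end{intheorem}

Thus for every separating gluing map and every $d$ we have
\begin{equation}\label{eq:split}
\gl^*\LogP_g^d(\ul a',\ul a'')=\sum_{d_1+d_2=d}\LogP^{d_1}_{g_1}(\ul a',b)\boxtimes\LogP^{d_2}_{g_2}(\ul a'',-b),
\end{equation}
where $b$ is determined by the degree condition. When $d=g$ only the term $(d_1,d_2)=(g_1,g_2)$ survives. So the case $d=g$, $k=0$ is the theorem of Holmes and Spelier, of which we obtain a new proof. In other words, their theory is the fibre at $t=0$ of the family of partial log CohFTs $\sum_dt^{g-d}\LogP^d_g$.

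Formula \eqref{eq:split} forces $\LogDR_d$ to reappear in degree $d$ in every genus $g>d$. Hence one cannot obtain Theorem~\ref{thmA} by changing only the top term of Pixton's class.

\subsection{Arbitrary line bundles}
The construction applies to any family of log curves with a line bundle, for instance over a space of stable maps or of roots.

\begin{intheorem}\label{thmB}
To every log curve $C/S$ of genus $g$ and every line bundle $L$ of fibrewise degree $0$ one can attach classes $\LogP^d(L)\in\LogCH^d(S)$, compatible with base change and with $\LogP^0(L)=1$, such that the total class $\LogP(L)$ has the following properties.
\begin{enumerate}
\item It is unchanged if $L$ is tensored with a line bundle from $S$, twisted by a piecewise linear function, or pulled back along a map of log curves that contracts chains and trees of rational curves.
\item Suppose $C$ is glued from log pointed curves $C_1,C_2$ at markings $p',p''$, and let $b=\deg L|_{C_2}$. Then
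\[
\LogP(L)=\LogP\big(L|_{C_1}(bp')\big)\cdot\LogP\big(L|_{C_2}(-bp'')\big).
\]
\item If $S$ is smooth and log smooth in characteristic $0$, then $\LogP^g(L)=\LogDR(L)$, and $\LogP^d(L)=0$ for $d>g$.
\item If $S$ is strict and smooth over the stack of log curves, then $\rho_*\LogP(L)$ is Pixton's class $\Pix(L)$.
\end{enumerate}
\end{intheorem}

We record two consequences. The first takes place in the ordinary Chow ring, and concerns the $m$-fold double ramification cycles $\rho_*\prod_j\LogDR_g(\ul a^j)$ of \cite{HPS,HSc,MR}. The second extends the multiplicativity theorem of \cite{HPS} to all degrees.

\begin{incorollary}\label{corC}
\leavevmode
\begin{enumerate}
\item For every $m\ge1$ the classes $\rho_*\prod_{j=1}^m\LogP_g(\ul a^j)$ form an ordinary partial CohFT with unit. They equal $1$ in degree $0$, equal the $m$-fold double ramification cycle in degree $mg$, and vanish in higher degrees.
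\item $\LogDR_g(\ul a)\cdot\LogP_g(\ul a+\ul a')=\LogDR_g(\ul a)\cdot\LogP_g(\ul a')$.
\end{enumerate}
\end{incorollary}

\subsection{Comparison to formulas using stability conditions}
The closest earlier construction is that of Holmes, Molcho, Pandharipande, Pixton and Schmitt \cite{HMPPS}. They choose a small nondegenerate stability condition, twist $L_{\ul a}$ until it is stable, and apply the universal formula of \cite{BHPSS}. By a criterion of Holmes and Schwarz \cite{HSc}, the result in degree $g$ is $\LogDR$. We borrow this strategy, and Section~\ref{sec:top} adapts their argument.

Their formula depends on the stability condition already in degree $2$ (Example~\ref{ex:banana}). To obtain a field theory, one needs a rule for choosing the twist which respects permutations, gluing and forgetful maps for all $g,n$ at once. We consider the polytope of all twists that are semistable for the degenerate stability condition $0$. On this polytope, Pixton's formula sees each series class of edges only as a whole (Lemma~\ref{lem:series}). We then choose a point of the polytope by a symmetric rule adapted to series classes.

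Part (3) of Theorem~\ref{thmA} needs a separate argument, since no moduli space is available in degrees below $g$. We prove, by reduction modulo large primes, that twisting does not change the pushforward of Pixton's formula (Theorem~\ref{thm:push}). This applies to the formula of \cite{HMPPS} as well.

Several tools come from elsewhere. The convex geometry of semistable multidegrees goes back to Oda and Seshadri \cite{OS}; see \cite{CPS} for a tropical account. Series classes are the C1-sets of Caporaso and Viviani \cite{CV}. Our averaging over orderings imitates the Shapley value \cite{Sha}. The estimate in Lemma~\ref{lem:padic} follows Pixton's appendix to \cite{JPPZ}.

\subsection{Comparison to other splitting formulas}
Spelier \cite{Spe} computed the pullback of $\LogDR$, with any twist, along the non-separating gluing map. Herr, Holmes and Spelier \cite{HHS} proved splitting and loop theorems for log Gromov--Witten classes. These results concern virtual classes, which in our setting means degree $g$.

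The word `partial' cannot be removed from Theorem~\ref{thmA}, even by enlarging the state space (Remark~\ref{rem:loop}). We do not obtain an analogue of Spelier's loop formula in degrees below $g$, and we do not claim that the properties above determine $\LogP$ uniquely.

\section{Conventions}
We work over a field with trivial log structure. Base stacks $S$ are Deligne--Mumford, of finite type, and carry fs log structures. Chow groups have rational coefficients. Identities of mixed degree are read degree by degree.

\subsection{Log Chow rings}
The ring $\LogCH(S)$ is the colimit of the Chow cohomology rings of the log modifications of $S$ \cite[\S2.3]{HS}. The map $\CH(S)\to\LogCH(S)$ is injective \cite[Lemma 6.5]{HS}. If $S$ is smooth and log smooth, pushing forward from smooth log blowups defines $\rho_*\colon\LogCH(S)\to\CH(S)$.

There is a ring homomorphism $\Phi$ from piecewise polynomials on the tropicalisation of $S$ to $\LogCH(S)$, compatible with pullback; see \cite[\S4.1]{HS} and \cite{HSc,MR}. A \emph{piecewise power series} is a formal sum of homogeneous piecewise polynomials, one in each degree, all polynomial on the cones of a single subdivision. It is \emph{strict} if no subdivision is needed, and then its image under $\Phi$ lies in ordinary Chow cohomology.

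\subsection{Partial log CohFTs}\label{sec:axioms}
We use the following facts from \cite{HS}. The map $\Mpt_{g,n}\to\Mbar_{g,n}$ is an isomorphism on underlying stacks, and commutes with the maps $\pi$ forgetting a marking. On $\Mpt_{g,n}$ the $i$th leg has a length, whose image under $\Phi$ is $-\psi_i$ \cite[Lemma 4.3]{HS}. Gluing legs of lengths $\ell'$ and $\ell''$ creates an edge of length $\ell'+\ell''$ \cite[\S5]{HS}.

Our state spaces have a basis $(e_a)_{a\in\Z^m}$ with pairing $\eta(e_a,e_b)=\delta_{a+b,0}$. In this setting, \cite[Definition 6.1]{HS} says that classes $\Omega_g(\ul a)\in\LogCH(\Mpt_{g,n})$ form a \emph{partial log CohFT with unit $e_k$} if they are $S_n$-equivariant and satisfy
\begin{gather*}
\gl^*\Omega_{g_1+g_2}(\ul a',\ul a'')=\sum_b\Omega_{g_1}(\ul a',b)\boxtimes\Omega_{g_2}(\ul a'',-b)\quad\text{(a finite sum)},\\
\Omega_g(\ul a,k)=\pi^*\Omega_g(\ul a),\qquad\Omega_0(a,b,k)=\delta_{a+b,0}.
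\end{gather*}

\subsection{Graphs and piecewise linear functions}
Graphs $\Gamma=(V,E)$ are finite and connected, with first Betti number $h_1(\Gamma)$; legs are ignored. Each edge $e$ is oriented from $e^-$ to $e^+$ for bookkeeping, and flows and slopes change sign when it is reversed. For a function $\alpha$ on $V$ and a flow $y=(y_e)_{e\in E}$ we put
\[
d\alpha(e)=\alpha(e^+)-\alpha(e^-),\qquad \partial y(v)=\sum_{e^+=v}y_e-\sum_{e^-=v}y_e.
\]
A \emph{divisor} is a function $A\colon V\to\Z$ with sum $0$. We write $A\cdot\alpha=\sum_vA(v)\alpha(v)$, and $A(W)=\sum_{v\in W}A(v)$ for $W\subset V$. Note that $\partial y\cdot\alpha=\sum_ey_e\,d\alpha(e)$.

Let $\sigma_\Gamma=\R_{\ge0}^E$ be the cone of edge lengths. Its face where the edges in $E_0$ have length $0$ is the cone of the contracted graph $\Gamma/E_0$, to which we push divisors forward. A \emph{compatible system} is a collection of piecewise power series $f_{\Gamma,A}$ on the cones $\sigma_\Gamma$ that respects isomorphisms and restriction to faces. Given $C/S$ and $L$ of degree $0$, we evaluate $f$ on the dual graphs, edge lengths and multidegrees of the fibres, and obtain a class $\Phi(f)$ on $S$.

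Write $\langle L,N\rangle\in\CH^1(S)$ for the first Chern class of the Deligne pairing, that is, the pushforward of $c_1(L)c_1(N)$. A \emph{piecewise linear function} $\beta$ on $C$ is a section of $\overline{\mathsf M}_C^{\mathsf{gp}}$ with slope $0$ along the legs. It has integer slopes $t_e$, and $\mathcal O(\beta)$ has multidegree $-\partial t$. We have $\langle\mathcal O(\beta),N\rangle=\Phi(\sum_v\beta(v)\deg_vN)$. Indeed, over the log smooth stack of all triples $(C,N,\beta)$, the bundle $\mathcal O(\beta)$ comes from a divisor lying over the boundary, whose multiplicities are the values of $\beta$. So if $L$ has multidegree $A$, then
\begin{equation}\label{eq:deligne}
-\tfrac12\langle L(\beta),L(\beta)\rangle=-\tfrac12\langle L,L\rangle+\Phi\Big(\tfrac12\sum_e\ell_et_e^2-A\cdot\beta\Big).
\end{equation}

\subsection{Pixton's class and double ramification cycles}\label{sec:DR}
For an integer $r\ge1$, let $B_r\colon\R/r\Z\to\R$ be the function which is linear between consecutive integers and satisfies $B_r(i)=i(r-i)/2$ for $i=0,\dots,r$. It is even. Let $W_r(\Gamma,A)$ be the set of $w\in(\Z/r)^E$ with $\partial w=A$; it has $r^{h_1(\Gamma)}$ elements. Put
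\[
\Pi^r_{\Gamma,A}=r^{-h_1(\Gamma)}\sum_{w\in W_r(\Gamma,A)}\exp\Big(\sum_e\ell_eB_r(w_e)\Big).
\]
Pixton proved that each coefficient of this series is a polynomial in $r$ for large $r$ \cite[Appendix]{JPPZ}. Setting $r=0$ in these polynomials gives a strict compatible system $\Pi$. Pixton's class, normalised as in \cite{BHPSS} and written with piecewise polynomials as in \cite{HMPPS}, is
\[
\Pix(L)=\exp\big(-\tfrac12\langle L,L\rangle\big)\Phi(\Pi).
\]
We put $\Pix_g(\ul a)=\Pix(L_{\ul a})$. Here $\langle L_{\ul a},L_{\ul a}\rangle=k^2\kappa_1-\sum_ia_i^2\psi_i$.

Let $\mathbf{Div}$ be the stack of log curves with a piecewise linear function $\beta$, taken up to constants. The Abel--Jacobi map $\beta\mapsto\mathcal O(\beta)$ to the universal Picard space is proper \cite{MW,BHPSS}. For $S$ smooth, $\DR(L)$ is the pushforward to $S$ of the refined intersection of $S$ and $\mathbf{Div}$ over this Picard space. The intersection is formed on underlying stacks.

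\begin{theorem}[{\cite[Theorems 7 and 8]{BHPSS}}]\label{thm:BHPSS}
Let $S$ be smooth and log smooth in characteristic $0$. Then $\Pix^g(L)=\DR(L)$, and $\Pix^d(L)=0$ for $d>g$.
\end{theorem}

Finally we recall $\LogDR(L)$ for $S$ smooth and log smooth; see \cite{Hol,HSc} and \cite[\S7.1]{HS}. Call a point of the tropicalisation of $S$ \emph{twistable} if its metric graph has a function $\beta\colon V\to\R$ whose slopes $t_e=d\beta(e)/\ell_e$ are integers with $\partial t=A$. Take any smooth log blowup $X\to S$ for which the twistable points form a union of cones, and let $U\subset X$ be the corresponding open substack. Over $U$, the bundle $L(\beta)$ gives a section of the multidegree $0$ Jacobian. The locus $j\colon Z\to X$ where it meets the zero section $\mathbf 0$ is closed in $X$, and
\[
\LogDR(L)=j_*\mathbf 0^![U].
\]
We put $\LogDR_g(\ul a)=\LogDR(L_{\ul a})$.

\section{The central twist}
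In this section we fix a graph $\Gamma$ and a divisor $A$.

\subsection{Minimisers}
Let $q\colon\R\to\R$ be the function which equals $s^2/2$ at the integers and is linear between them. It is convex, and $q(s)\ge s^2/2$. For $y\in\R$, the function $q(s)-ys$ is minimal exactly on
\[
I(y)=\text{the convex hull of the integers nearest to }y.
\]
This is $[y-\frac12,y+\frac12]$ if $y\in\frac12+\Z$, and a single integer otherwise. For $\ell\in\R_{>0}^E$ and $\alpha\in\R^V/\R$, put
\[
s_e=\frac{d\alpha(e)}{\ell_e},\qquad J(\alpha)=J_A(\alpha)=\sum_e\ell_eq(s_e)-A\cdot\alpha.
\]

\begin{definition}
We write $\Delta(\ell)$ for the set of minimisers of $J$. For a real flow $y$ with $\partial y=A$ and any $\ell\in\sigma_\Gamma$, we define the polytope
\[
\Delta_y(\ell)=\{\alpha\in\R^V/\R: d\alpha(e)\in\ell_eI(y_e)\text{ for all }e\}.
\]
We call $y$ \emph{admissible} at $\ell$ if $\Delta_y(\ell)$ is not empty.
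\end{definition}

\begin{lemma}\label{lem:dual}
At every $\ell\in\R^E_{>0}$ there is an admissible flow. Each admissible flow $y$ satisfies $\Delta_y(\ell)=\Delta(\ell)$ and $|y_e|\le\frac12+\sum_v|A(v)|$.
\end{lemma}
\begin{proof}
The function $J$ is convex and tends to infinity on $\R^V/\R$, so it has a minimiser, at which $0$ is a subgradient. The subgradients of $J$ are the vectors $\partial y-A$, where each $y_e$ is a subgradient of $q$ at $s_e$. The last condition means that $s_e\in I(y_e)$, so an admissible flow exists.

If $\partial y=A$, then
\begin{equation}\label{eq:J}
J(\alpha)=\sum_e\ell_e\big(q(s_e)-y_es_e\big),
\end{equation}
and $\Delta_y(\ell)$ is the set where all summands are minimal at once. If this set is not empty, it equals $\Delta(\ell)$.

For the bound, take $\alpha\in\Delta_y(\ell)$. If $s_e=0$ then $|y_e|\le\frac12$. Otherwise orient $e$ so that $s_e>0$, and put $W=\{v:\alpha(v)\ge\alpha(e^+)\}$. Every edge joining $V\setminus W$ to $W$, oriented towards $W$, has positive slope and therefore positive flow. These flows add up to $A(W)$, and $y_e$ is one of them.
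\end{proof}

\subsection{Series classes}\label{sec:series}
An oriented edge defines a linear form on $H_1(\Gamma,\Z)\subset\Z^E$, which vanishes exactly when the edge is a bridge. Two edges that are not bridges are \emph{in series} if their forms agree up to sign. A series class $\gamma$ has two \emph{orientations}, namely the two ways of orienting its edges so that the forms are equal. For an oriented class we put
\[
x_\gamma(\alpha)=\sum_{e\in\gamma}d\alpha(e).
\]

The map $H_1(\Gamma,\Z)\to H_1(\Gamma/E_0,\Z)$ is surjective. Hence the series classes of $\Gamma/E_0$ are the nonempty sets $\gamma\setminus E_0$, with the induced orientations. Cutting a bridge distributes the series classes over the two resulting graphs. Subdividing an edge of $\gamma$ replaces it by two edges of the same class.

\subsection{The centre}
An \emph{ordering} $o$ consists of a list $\gamma_1,\gamma_2,\dots$ of all series classes, each with an orientation, and an independent list $e_1,e_2,\dots$ of all edges, each with an orientation. Maximise the linear forms
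\[
x_{\gamma_1}(\alpha),\ x_{\gamma_2}(\alpha),\ \dots,\ d\alpha(e_1),\ d\alpha(e_2),\ \dots
\]
on $\Delta(\ell)$ in turn, each on the face where the previous ones were maximised. Since the numbers $d\alpha(e)$ determine $\alpha$, this selects a single point $\alpha^o(\ell)$.

\begin{definition}
The \emph{centre} $\alpha_{\Gamma,A}(\ell)\in\Delta(\ell)$ is the average of the points $\alpha^o(\ell)$ over all orderings $o$.
\end{definition}

\begin{definition}
A \emph{twist} is a continuous map $\alpha\colon\sigma_\Gamma\to\R^V/\R$ which is rational and linear on the cones of some subdivision, and which satisfies $|d\alpha(e)|\le M\ell_e$ for some constant $M$.
\end{definition}

\begin{proposition}\label{prop:centre}
The centre $\alpha_{\Gamma,A}$ extends to a twist. It respects isomorphisms, and its restriction to the face $\sigma_{\Gamma/E_0}$ is $\alpha_{\Gamma/E_0,A}$.
\end{proposition}
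\begin{proof}
Flows that obey the bound of Lemma~\ref{lem:dual} give only finitely many tuples of intervals $(I(y_e))_e$. For each tuple, $\{(\ell,\alpha):\alpha\in\Delta_y(\ell)\}$ is a rational polyhedral cone. Its image $R_y\subset\sigma_\Gamma$ is a closed rational polyhedral cone. The $R_y$ cover the interior of $\sigma_\Gamma$, and hence all of it.

Fix $o$, and run the maximisation on $\Delta_y(\ell)$ for $\ell\in R_y$. The fibrewise maximum of a rational linear form is a rational piecewise linear function of $\ell$. Over each of its closed domains of linearity, the points attaining the maximum again form a rational polyhedral cone. Repeating this, we cover $R_y$ by finitely many closed rational cones, on each of which the selected point is a rational linear function of $\ell$.

Suppose that $\ell\in R_y$ vanishes exactly on $E_0$. Then $y$ restricts to an admissible flow on $\Gamma/E_0$, so $\Delta_y(\ell)$ is the polytope of minimisers for $\Gamma/E_0$. In particular it does not depend on $y$. The pieces therefore glue to a twist $\alpha^o$; its slopes are bounded because $y$ is.

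On this polytope $d\alpha(e)=0$ for $e\in E_0$, and $x_\gamma=x_{\gamma\setminus E_0}$. So $\alpha^o(\ell)$ is the point selected by the ordering that $o$ induces on $\Gamma/E_0$. Every ordering of $\Gamma/E_0$ is induced equally often, so averaging gives the claim about faces. The claim about isomorphisms holds by construction.
\end{proof}

\section{The log Pixton class}

\subsection{Twisting Pixton's formula}\label{sec:twisting}
For a twist $\alpha$, put
\begin{equation}\label{eq:Psi}
\Psi^r(\alpha)=r^{-h_1(\Gamma)}\sum_{w\in W_r(\Gamma,A)}\exp\Big(J(\alpha)+\sum_e\ell_eB_r(w_e-s_e)\Big).
\end{equation}
The terms $\ell_eq(s_e)$ and $\ell_eB_r(w_e-s_e)$ extend continuously by $0$ to $\ell_e=0$. Note that $\Psi^r(0)=\Pi^r_{\Gamma,A}$.

Call a subdivision of $\sigma_\Gamma$ \emph{adapted} to $\alpha$ if on each of its cones $\alpha$ is linear and $m_e\ell_e\le d\alpha(e)\le(m_e+1)\ell_e$ for some integers $m_e$. Over such a cone, replace each edge $e$ by two consecutive edges of lengths
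\[
(m_e+1)\ell_e-d\alpha(e)\qquad\text{and}\qquad d\alpha(e)-m_e\ell_e,
\]
and give them the slopes $m_e$ and $m_e+1$. Contract any edge whose length is identically zero. We obtain a graph $\hat\Gamma$ with lengths $\hat\ell$, and an extension $\hat\alpha$ of $\alpha$ with integer slopes $\hat s$. The result does not depend on the orientations. The divisor $\hat A=A-\partial\hat s$ has value $1$ at each new vertex.

The functions $q$ and $B_r$ are linear between integers, and $w\mapsto w-\hat s$ is a bijection $W_r(\Gamma,A)\to W_r(\hat\Gamma,\hat A)$. Hence
\begin{equation}\label{eq:hat}
J(\alpha)=\tfrac12\sum_{e\in E(\hat\Gamma)}\hat\ell_e\hat s_e^2-A\cdot\alpha,\qquad
\Psi^r(\alpha)=\exp(J(\alpha))\,\Pi^r_{\hat\Gamma,\hat A}(\hat\ell).
\end{equation}
So $\Psi^r(\alpha)$ is a piecewise power series on any adapted subdivision, and its coefficients are polynomials in $r$ for large $r$. We write $\Psi(\alpha)$ for the result of setting $r=0$.

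\begin{definition}
Let $F_{\Gamma,A}=\Psi(\alpha_{\Gamma,A})$. The \emph{log Pixton class} is
\[
\LogP(L)=\exp\big(-\tfrac12\langle L,L\rangle\big)\Phi(F).
\]
We put $\LogP_g(\ul a)=\LogP(L_{\ul a})$.
\end{definition}

The collection $F$ is a compatible system. This follows from Proposition~\ref{prop:centre}, since each element of $W_r(\Gamma/E_0,A)$ has $r^{h_1(\Gamma)-h_1(\Gamma/E_0)}$ lifts to $\Gamma$. So $\LogP(L)$ is well defined. It commutes with base change and equals $1$ in degree $0$.

\begin{example}\label{ex:banana}
The choice of a point of $\Delta(\ell)$ matters. Let $\Gamma$ have two vertices joined by four edges, and let $A=(-2,2)$. The flow $y_e=\frac12$ is admissible. So $\Delta(\ell)$ is the interval $0\le x\le\min_e\ell_e$, where $x=d\alpha(e)$, and $J=0$ on it. With representatives $1\le w_e\le r$, the exponent in \eqref{eq:Psi} is
\[
\sum_e\ell_eB_r(w_e)+x\sum_e\big(w_e-\tfrac{r+1}2\big).
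\]
On $W_r(\Gamma,A)$ the $w_e$ are uniformly distributed and pairwise independent. It follows that $\Psi(\alpha)-\Psi(0)$ equals $\frac1{24}x(\sum_e\ell_e-4x)$ in degree $2$. The two endpoints, which are the twists selected by nondegenerate stability conditions close to $0$, thus give different piecewise polynomials.
\end{example}

\subsection{Bridges and subdivisions}

\begin{lemma}\label{lem:series}
Let $y$ be admissible at $\ell\in\R^E_{>0}$. Orient each series class, and put $m_e=\min I(y_e)$. For $w\in W_r(\Gamma,A)$, the residue $w_e-m_e$ takes the same value $c_\gamma$ on all edges of a series class $\gamma$. For $\alpha\in\Delta(\ell)$, the exponent in \eqref{eq:Psi} equals
\[
\sum_e\ell_e\big(\tfrac12m_e^2-y_em_e\big)+\sum_\gamma\Big((\ell_\gamma-u_\gamma)B_r(c_\gamma)+u_\gamma B_r(c_\gamma-1)\Big),
\]
where $\ell_\gamma=\sum_{e\in\gamma}\ell_e$ and $u_\gamma=x_\gamma(\alpha)-\sum_{e\in\gamma}m_e\ell_e$.
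\end{lemma}
\begin{proof}
Choose an integral flow $w^0$ with $\partial w^0=A$. Then $y-w^0$ and $w-w^0$ are cycles, so they are constant along $\gamma$. Hence so are $m_e-w^0_e=\min I(y_e-w_e^0)$ and $w_e-m_e$.

By \eqref{eq:J}, the first sum is $J(\alpha)$. On a bridge we have $s_e=w_e^0$ and $w_e\equiv w_e^0$, so $B_r(w_e-s_e)=0$. For $e\in\gamma$, put $u_e=d\alpha(e)-m_e\ell_e\in[0,\ell_e]$. Then
\[
\ell_eB_r(w_e-s_e)=(\ell_e-u_e)B_r(c_\gamma)+u_eB_r(c_\gamma-1),
\]
and we sum over $e\in\gamma$.
\end{proof}

\begin{proposition}\label{prop:rules}
The system $F$ satisfies the following rules.
\begin{enumerate}
\item Let $e$ be a bridge from $v_1\in\Gamma_1$ to $v_2\in\Gamma_2$, where $\Gamma_1,\Gamma_2$ are its two sides. Put $b=A(\Gamma_2)$, $A_1=A|_{\Gamma_1}+b[v_1]$ and $A_2=A|_{\Gamma_2}-b[v_2]$. Then
\[
F_{\Gamma,A}=\exp(-\tfrac12b^2\ell_e)\,F_{\Gamma_1,A_1}F_{\Gamma_2,A_2}.
\]
\item Let $\Gamma'$ arise by subdividing an edge $e$ into $e',e''$, and extend $A$ by zero. Then $F_{\Gamma',A}$ is obtained from $F_{\Gamma,A}$ by substituting $\ell_e=\ell_{e'}+\ell_{e''}$.
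\item If $\beta\in\R^V/\R$ has integer slopes $t$ for the lengths $\ell\in\R^E_{>0}$, then
\[
F_{\Gamma,A-\partial t}(\ell)=\exp(-J_A(\beta))\,F_{\Gamma,A}(\ell),
\]
where $J_A(\beta)$ has degree $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By continuity we may take all lengths positive. In each case we match the exponents in \eqref{eq:Psi} for every $r$.

(1) A flow with boundary $A$, real or modulo $r$, has value $b$ on $e$. It therefore amounts to a pair of flows with boundaries $A_1$ and $A_2$. By Lemma~\ref{lem:dual}, restriction identifies $\Delta$ with the product $\Delta_1\times\Delta_2$ of the polytopes of the two sides. The form $d\alpha(e)$ is constant on $\Delta$, and every other form that we maximise depends on only one factor. So $\alpha^o$ is the pair of points selected by the induced orderings. These orderings are equidistributed, so the centre of $\Delta$ is the pair of centres. By Lemma~\ref{lem:series}, the exponent for $\Gamma$ is the sum of the exponents for $\Gamma_1$ and $\Gamma_2$ and the term $\ell_e(\frac12b^2-b^2)$.

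(2) Flows on $\Gamma$ and on $\Gamma'$ correspond, with the same value on $e,e',e''$. Since $\ell_{e'}I(y_e)+\ell_{e''}I(y_e)=\ell_eI(y_e)$, forgetting the new vertex maps the polytope $\Delta'$ onto $\Delta$. This map preserves every $x_\gamma$. The numbers $x_\gamma(\alpha^o)$ depend only on the list of oriented series classes in $o$ and on the image of the polytope under $(x_\gamma)_\gamma$, because these forms are maximised first. Hence the two centres have the same values $x_\gamma$, and Lemma~\ref{lem:series} gives equal exponents.

(3) For an integer $t$ we have $q(s-t)=q(s)-ts+t^2/2$. It follows that
\[
J_{A-\partial t}(\alpha-\beta)=J_A(\alpha)-J_A(\beta).
\]
So replacing $A$ by $A-\partial t$ translates the polytope, each $\alpha^o$, and the centre by $-\beta$. The corresponding bijection $w\mapsto w-t$ leaves each $w_e-s_e$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1) and (2)]
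Tensoring by a line bundle from $S$ changes neither the multidegree nor $\langle L,L\rangle$, as $L$ has degree $0$. Invariance under twisting follows from \eqref{eq:deligne} and rule (3). Pulling back along a contraction preserves $\langle L,L\rangle$. On dual graphs it subdivides edges and attaches trees, with degree $0$ on the new vertices. This preserves $F$ by rules (1) and (2), since $F=1$ on a graph without edges.

For the gluing formula, put $L_1=L|_{C_1}(bp')$ and $L_2=L|_{C_2}(-bp'')$. The pullbacks of $L$ along $p'$ and $p''$ are isomorphic, so
\[
\langle L_1,L_1\rangle+\langle L_2,L_2\rangle=\langle L,L\rangle-b^2(\psi'+\psi'')=\langle L,L\rangle+b^2\Phi(\ell_e),
\]
where $e$ is the new edge. Now apply rule (1).
\end{proof}

\section{The top degree}\label{sec:top}
The next lemma expresses that $\hat A$ is semistable, while the zero divisor is stable.

\begin{lemma}\label{lem:stable}
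Let $\alpha\in\Delta(\ell)$, with associated pair $(\hat\Gamma,\hat A)$. Suppose that, for some positive edge lengths not necessarily equal to $\hat\ell$, there is a function $\beta$ on the vertices of $\hat\Gamma$ with integer slopes $t$ such that $\partial t=\hat A$. Then $\beta$ is constant and $\hat A=0$.
\end{lemma}
\begin{proof}
Let $y$ be admissible at $\ell$, and view it as a flow on $\hat\Gamma$. Then $\hat A=\partial(y-\hat s)$, and $|y-\hat s|\le\frac12$ on every edge. Suppose $\beta$ is not constant. Let $W$ be the set where it is maximal, and let $c\ge1$ be the number of edges joining $W$ to its complement. From $\hat A=\partial t$ we get $\hat A(W)\ge c$. From $\hat A=\partial(y-\hat s)$ we get $\hat A(W)\le c/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
Normalise the centre $\alpha$ by $\min_v\alpha(v)=0$. By Proposition~\ref{prop:centre} there is a smooth log blowup $X\to S$ on whose cones $\alpha$ is linear and each $s_e$ lies between consecutive integers. Let $N$ clear the denominators of $\alpha$, and let $X'\to X$ be the stack of $N$th roots of the log structure \cite{BV}. Then $X'$ is a smooth and log smooth Deligne--Mumford stack. It is proper, flat and birational over $X$, so $\CH(X)\to\CH(X')$ is injective.

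Over $X'$ the lengths $\hat\ell$ and the values of $\hat\alpha$ are integral. The construction of \S\ref{sec:twisting} respects faces and isomorphisms. It therefore defines a log curve $\hat C$ subdividing $C_{X'}$, with a piecewise linear function $\hat\alpha$. The line bundle $\hat L=L(\hat\alpha)$ on $\hat C$ has multidegree $\hat A$. By \eqref{eq:deligne} and \eqref{eq:hat}, the pullback of $\LogP(L)$ to $X'$ is $\Pix(\hat L)$. Theorem~\ref{thm:BHPSS} gives the vanishing for $d>g$. It remains to show that $\DR(\hat L)$ is the pullback of $\LogDR(L)$.

We claim that a point is twistable exactly when $\hat A=0$ there. If $\hat A=0$, then $\hat\Gamma$ has no new vertices, so $\alpha$ has integer slopes $s$ with $\partial s=A$. Conversely, suppose $\beta$ has integer slopes $t$ with $\partial t=A$. Then $t$ is an admissible flow and $\Delta(\ell)=\Delta_t(\ell)=\{\beta\}$. So $\alpha=\beta$ up to a constant, and $\hat A=0$.

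Thus the twistable points form a union of cones of $X$, and we may use $X$ to define $\LogDR(L)$ as in \S\ref{sec:DR}. The preimage $U'\subset X'$ of $U$ is the locus where $\hat L$ has multidegree $0$. Over $U'$ we have $\hat C=C$, and $\hat L$ gives the same section of the Jacobian as $L(\beta)$.

Suppose a geometric point of $X'$ lifts to the fibre product with $\mathbf{Div}$. Then its multidegree $\hat A$ is that of a piecewise linear function, for some log structure on the curve. Choose a homomorphism from the characteristic monoid of the base to $\R_{\ge0}$ that is positive on nonzero elements. Lemma~\ref{lem:stable} then shows that $\hat A=0$.

So the intersection defining $\DR(\hat L)$ lies over the open locus of multidegree $0$. Over that locus $\mathbf{Div}$ is the zero section, because a piecewise linear function of multidegree $0$ is constant on each graph. Refined intersections commute with restriction to open substacks. Hence $\DR(\hat L)$ is the pushforward of $\mathbf 0^![U']$, which is the flat pullback of $j_*\mathbf 0^![U]$.
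\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
In characteristic $0$ this is a case of Theorem~\ref{thmB}(3). For $S=\Mbar_{g,n}$, the smooth stack $X$, the open substack $U$ and the closed substack $Z$ are all defined over $\Z$ \cite{Hol,MW}. After barycentric subdivisions of $X$, piecewise polynomials are polynomials in piecewise linear functions. Then $\LogP^d_g(\ul a)$ is a polynomial in Chern classes of line bundles defined over $\Z$. Specialisation commutes with Chern classes, Gysin maps and proper pushforward \cite[\S20.3]{Ful}. So the identities over $\Q$ imply those over $\mathbb F_p$, and hence over every field.
\end{proof}

\section{Pushing forward}

\subsection{Pushforward of piecewise polynomials}
Let $f$ be a continuous function which is polynomial on the cones of a smooth subdivision of $\sigma_\Gamma$. Its pushforward is the polynomial
\begin{equation}\label{eq:brion}
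\rho_*f=\Big(\prod_e\ell_e\Big)\sum_\tau\frac{f|_\tau}{\prod_iz_{\tau,i}},
\end{equation}
where $\tau$ runs over the maximal cones, and the $z_{\tau,i}$ are the linear forms dual to the primitive generators of $\tau$ \cite{Bri}. This is the equivariant pushforward along the toric modification of $\mathbb A^E$. So it is independent of the subdivision, preserves degrees, is linear over polynomials, sends $1$ to $1$, and commutes with restriction to faces. The forms $z_{\tau,i}$ are primitive. By Gauss's lemma, $\rho_*f$ therefore has coefficients in $\Z_{(p)}$ if every $f|_\tau$ does.

Suppose that $S$ is strict and smooth over the stack of log curves. Then its cones are the $\sigma_\Gamma$, and flat base change from the Artin fan gives
\begin{equation}\label{eq:pushPhi}
\rho_*\Phi(f)=\Phi(\rho_*f)
\end{equation}
for every compatible system $f$; see also \cite[\S3.5]{PRSS}.

\subsection{Invariance of Pixton's formula}
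For $w\in\mathbb F_p^E$, write $\bar w$ for its lift to $\{0,\dots,p-1\}^E$.

\begin{lemma}\label{lem:padic}
Let $W\subset\mathbb F_p^E$ be an affine subspace of dimension $h$, and let $f$ be a polynomial over $\Z_{(p)}$ of degree less than $p-1$. Then $\sum_{w\in W}f(\bar w)\in p^h\Z_{(p)}$.
\end{lemma}
\begin{proof}
We may take $f=\prod_ew_e^{n_e}$. Expand the indicator function of $W$ in characters. The sum becomes $p^{h-|E|}$ times a $\Z[\mu_p]$-linear combination of products
\[
\prod_e\sum_{i=0}^{p-1}i^{n_e}\zeta_e^i,\qquad\zeta_e^p=1.
\]
Apply $(z\frac d{dz})^{n_e}$ to the congruence $\sum_{i=0}^{p-1}z^i\equiv(z-1)^{p-1}\pmod p$. This shows that the factor indexed by $e$ lies in the ideal $(p,(\zeta_e-1)^{p-1-n_e})$, so its $p$-adic valuation is at least $1-n_e/(p-1)$. The whole sum thus has valuation greater than $h-1$. As it is an integer, it is divisible by $p^h$.
\end{proof}

\begin{theorem}\label{thm:push}
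For every pair $(\Gamma,A)$ and every twist $\alpha$, we have $\rho_*\Psi(\alpha)=\Pi_{\Gamma,A}$.
\end{theorem}
\begin{proof}
Fix a degree $d\ge1$ and a smooth subdivision adapted to $\alpha$. Let $p>2d+1$ be a prime not dividing the denominators of $\alpha$. For $w\in W_p(\Gamma,A)$, put $Q_w=\sum_e\ell_eB_p(w_e)$, and define $\phi_w$ by
\[
J(\alpha)+\sum_e\ell_eB_p(w_e-s_e)=Q_w+p\,\phi_w.
\]
The function $Q_w$ is linear, and $\phi_w$ is linear on each cone of the subdivision.

We first check that $\phi_w$ has coefficients in $\Z_{(p)}$. For integers $i$ we have $B_p(i)\equiv-i^2/2\pmod p$. Using \eqref{eq:hat}, on each cone we obtain the following congruences modulo $p$:
\begin{align*}
p\,\phi_w&\equiv\sum_{e\in E(\hat\Gamma)}\tfrac12\hat\ell_e\big(\hat s_e^2-(\bar w_e-\hat s_e)^2+\bar w_e^2\big)-A\cdot\alpha\\
&=\sum_{e\in E}\bar w_e\,d\alpha(e)-A\cdot\alpha=(\partial\bar w-A)\cdot\alpha\equiv0.
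\end{align*}

Since $\rho_*$ is linear over polynomials, the degree $d$ part of $\rho_*\Psi^p(\alpha)-\Pi^p_{\Gamma,A}$ is
\begin{equation}\label{eq:difference}
\sum_{j=1}^d\frac{p^{\,j-h_1(\Gamma)}}{j!\,(d-j)!}\sum_w\rho_*(\phi_w^j)\,Q_w^{d-j}.
\end{equation}
We claim that its coefficients lie in $p\Z_{(p)}$. Fix $j$ and a monomial $\mu$ of degree $j$ in the edge lengths. Let $c(w)\in\Z_{(p)}$ be the coefficient of $\mu$ in $\rho_*(\phi_w^j)$. It is enough to show that $\sum_wc(w)Q_w^{d-j}$ has coefficients in $p^{h_1(\Gamma)-j+1}\Z_{(p)}$.

Let $T$ be the set of edges occurring in $\mu$, so that $|T|\le j$. We can compute $c(w)$ on the face where all edges outside $T$ have length $0$. On this face $\phi_w$ depends only on $w|_T$, and hence so does $c(w)$. Let $H=(V,E\setminus T)$.

If $H$ is connected, then $\alpha$ is constant on $V$ over this face. So $\phi_w$ vanishes there, and $c(w)=0$. If $H$ is disconnected, then
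\[
h_1(H)\ge|E|-|T|-|V|+2\ge h_1(\Gamma)-j+1.
\]
The flows $w$ with a given restriction to $T$ form a coset of $H_1(H,\mathbb F_p)$, on which $c(w)$ is constant. The coefficients of $Q_w^{d-j}$ are polynomials in $\bar w$ over $\Z_{(p)}$, of degree at most $2d<p-1$. By Lemma~\ref{lem:padic}, the sum over each coset is divisible by $p^{h_1(H)}$. This proves the claim.

Each coefficient of \eqref{eq:difference} is, for large $p$, the value at $r=p$ of a fixed polynomial in $\Q[r]$. By the claim, the constant term of this polynomial is divisible by all large primes. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}(3) and \ref{thmB}(4)]
Apply Theorem~\ref{thm:push} to the centre, and use \eqref{eq:pushPhi} and the projection formula.
\end{proof}

\begin{remark}
The mixed-degree class of \cite{HMPPS} is Pixton's class of the stable twist of a line bundle on a quasi-stable model, so it is given by $\Psi(\alpha)$ for a suitable twist $\alpha$. By Theorem~\ref{thm:push} it too pushes forward to Pixton's formula in every degree, whether or not the stability condition is small.
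\end{remark}

\section{The log Pixton class as a partial log CohFT}

\subsection{The axioms}
To cover Corollary~\ref{corC} at the same time, we allow $k$, the $a_i$ and divisors to take values in $\Z^m$, with Euclidean norm $|\cdot|$. A stable graph with legs weighted by $\ul a$ carries the divisor
\[
A(v)=\sum_{i\text{ at }v}a_i-k\big(2g(v)-2+n(v)\big),
\]
where $n(v)$ counts all half-edges and legs at $v$. For $m=1$ this is the multidegree of $L_{\ul a}$.

\begin{proposition}\label{prop:cohft}
Let $G$ be a compatible system, indexed by $\Z^m$-valued divisors, which equals $1$ on the graph without edges. Suppose that $G$ satisfies rules \textup{(1)} and \textup{(2)} of Proposition~\ref{prop:rules}, with $|b|^2$ in place of $b^2$. Then the pullbacks to $\Mpt_{g,n}$ of
\[
\Omega_g(\ul a)=\exp\Big(\tfrac12\sum_i|a_i|^2\psi_i-\tfrac12|k|^2\kappa_1\Big)\Phi(G)
\]
form a partial log CohFT with unit $e_k$.
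\end{proposition}
\begin{proof}
We check the axioms of \S\ref{sec:axioms}. Equivariance holds because $G$ respects isomorphisms. The class $\Omega_0(a,b,k)$ is zero unless $a+b=0$. In that case it is $1$, since $\LogCH(\Mbar_{0,3})=\Q$.

Consider the gluing axiom. If $(\ul a',\ul a'')$ violates the degree condition, both sides vanish. Otherwise exactly one $b$ contributes, and it is the vector $b=A(\Gamma_2)$ of rule (1). The divisors $A_1,A_2$ are those attached to $(\ul a',b)$ and $(\ul a'',-b)$. The new edge has length $\ell'+\ell''$, so rule (1) gives
\[
\gl^*\Phi(G)=\exp\big(\tfrac12|b|^2(\psi'+\psi'')\big)\cdot\big(\Phi(G)\boxtimes\Phi(G)\big).
\]
The axiom follows, because $\kappa_1$ is additive under gluing.

For the unit, take $a_{n+1}=k$, and let $v$ be the vertex carrying the last leg. There are three cases.
\begin{itemize}
\item If $v$ remains stable without this leg, forgetting it changes neither $\Gamma$ nor $A$.
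\item If $v$ has genus $0$ and meets only this leg and two edges, then $A(v)=0$, and rule (2) applies.
\item If $v$ has genus $0$ and meets only this leg, the leg $i$ and one edge, then $A(v)=a_i$, and rule (1) applies with $b=a_i$.
\end{itemize}
Let $D_i\subset\Mbar_{g,n+1}$ be the boundary divisor of the third case. We obtain
\[
\Phi(G)=\exp\Big(-\tfrac12\sum_{i\le n}|a_i|^2D_i\Big)\,\pi^*\Phi(G).
\]
Since $\psi_i=\pi^*\psi_i+D_i$ and $\kappa_1=\pi^*\kappa_1+\psi_{n+1}$, this gives $\Omega_g(\ul a,k)=\pi^*\Omega_g(\ul a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Take $m=1$ and $G=F$ in Proposition~\ref{prop:cohft}.
\end{proof}

\subsection{Products}
\begin{proof}[Proof of Corollary \ref{corC}]
(1) The system $\prod_jF_{\Gamma,A^j}$ satisfies rules (1) and (2). We claim that the strict compatible system $G=\rho_*\prod_jF_{\Gamma,A^j}$ does too. For rule (1), apply \eqref{eq:brion} to a product subdivision. For rule (2), note that the substitution $\ell_e=\ell_{e'}+\ell_{e''}$ comes from the toric map $(z',z'')\mapsto z'z''$. This map is flat with reduced fibres, so pulling back a subdivision gives the ordinary fibre product. By flat base change, $\rho_*$ commutes with the substitution.

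Proposition~\ref{prop:cohft} applies to $G$. By \eqref{eq:pushPhi}, the resulting classes are those in the statement. They are ordinary classes, so the axioms hold in the ordinary Chow rings by the injectivity of $\CH\to\LogCH$. The assertions on degrees follow from Theorem~\ref{thmA}(2).

(2) We may assume $n\ge1$. Choose $X$ as in \S\ref{sec:DR} for $L_{\ul a}$, fine enough that both log Pixton classes live on $X$. Normalise $\beta$ to vanish at the vertex carrying the first leg. Over $Z$, the bundle $L_{\ul a}(\beta)$ is pulled back from the base. By Theorem~\ref{thmB}(1), the classes $\LogP(L_{\ul a}\otimes L_{\ul a'})$ and $\LogP(L_{\ul a'})$ agree in $\LogCH(Z)$, and hence in $\CH(Z)$. Now cap with $\mathbf 0^![U]$ and push forward to $X$.
\end{proof}

\subsection{The loop axiom}
\begin{remark}\label{rem:loop}
No log CohFT, on any state space, has $\LogP_1(2,-2)$ among its values. Consider the graph with two vertices, each carrying one leg, joined by edges of lengths $\ell_1,\ell_2$. For $\ell_1\le\ell_2$ the flow $(\frac32,\frac12)$ is admissible, and $\min J=-\ell_1$. The mean of $B_r$ over $\Z/r$ is $(r^2-1)/12$. So the degree $1$ part of $F$ is
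\[
-\min(\ell_1,\ell_2)-\tfrac1{12}(\ell_1+\ell_2).
\]
By the separating and loop axioms, a value of a log CohFT pulls back to a sum of exterior products on $\Mpt_{0,3}\times\Mpt_{0,3}$. Map standard log points with generators $s$ and $t$ to the two factors, in such a way that $\ell_1=2s+t$ and $\ell_2=s+2t$. The log Chow ring of a standard log point is $\Q$, so exterior products pull back to classes of degree $0$. But $\LogP^1_1(2,-2)$ pulls back to $-\Phi(\min(s,t))$, which has degree $1$ on the log blowup $\mathbb P^1$ in the ideal $(s,t)$.
\end{remark}

\end{document}
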